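\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ro}{\varrho}
\newcommand{\M}{\mathsf{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ht}{H_{\mathrm{top}}}

\begin{document}

\title{Sparse sampling and dilation operations on an arbitrary weighted tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barral and Seuret computed the singularity spectrum of the random capacity obtained by dilating and sampling a Gibbs capacity. In this article the Gibbs assumption is removed. For every capacity and all values of the two parameters, the positive part of the spectrum is given by a deterministic variational formula. In the redundant regime, this formula holds almost surely at all exponents simultaneously. We also show that the Barral--Seuret function is a general upper bound, attained under a large intersection condition, and we find a general lower bound, which is attained too. In particular, their formula holds for all weak Gibbs capacities, but it is not a consequence of the multifractal formalism.
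\end{abstract}

\maketitle

\section{Introduction}

Let $X=[0,1]^d$, endowed with the supremum norm. A capacity on $X$ is a non-decreasing map $\mu$ from the Borel subsets of $X$ to $\mathbb R_+$. We assume that $\mu(X)\le1$, which changes none of the exponents below.

Let $\D_j$ be the partition of $X$ into half-open dyadic cubes of generation $j$ (completed along the upper faces of $X$), and $\D=\bigcup_j\D_j$. For $I\in\D_j$, we write $g(I)=j$ and $|I|=2^{-j}$. The set $3I$ is the union of $I$ and its neighbours in $\D_j$, and for $0<r\le1$, $I^r$ is the ancestor of $I$ of generation $\lfloor rj\rfloor$. The cube of $\D_j$ containing $x$ is $I_j(x)$. To work with closed cubes, one may read $\mu(\overline I)$ for $\mu(I)$ everywhere.

The following model was introduced by Barral and Seuret \cite{BS23}.

\begin{definition}
Let $\eta\in(0,1)$ and $0<\ro\le1/\eta$. For $J\in\D$, set
$$
a_J=\mu(J^{\ro\eta}),\qquad \pi_J=2^{-d(1-\eta)g(J)}.
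$$
Let $(p_J)_{J\in\D}$ be independent Bernoulli variables with means $\pi_J$, defined on $\Omega=\{0,1\}^{\D}$. The cube $J$ is a \emph{survivor} when $p_J=1$. The capacity $\M=\M_{\ro,\eta}(\mu)$ is
$$
\M(E)=\sup\{p_Ja_J:\ J\in\D,\ J\subset E\}.
$$
\end{definition}

The lower local dimension and the singularity spectrum of $\M$ are
$$
h(x)=\liminf_{r\to0}\frac{\log \M(B(x,r))}{\log r}=\liminf_{k\to\infty}\frac{\log_2\M(3I_k(x))}{-k},\qquad \sigma_\M(H)=\dim\{h=H\}.
$$
Here $\dim$ is the Hausdorff dimension and $\dim\emptyset=-\infty$. A superscript $+$ denotes the maximum with $0$.

When $\mu$ is a power of the Lebesgue measure, $\M$ essentially describes the lacunary wavelet series of Jaffard \cite{Jaf}. For Gibbs capacities, that is, powers of Gibbs measures with H\"older potential, the case $\ro=1/\eta$ was treated in \cite{BS20}. The main result of \cite{BS23}, Theorem 2.4, gives $\sigma_\M$ and the $L^q$-spectrum of $\M$ in the redundant regime $\ro<1$. That paper also settles $\ro=1$, and states a formula for $1<\ro<1/\eta$ without proof. Its lower bounds rely on heterogeneous ubiquity \cite{BS07}, and hence on the self-similarity of $\mu$.

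Several related problems have been studied without self-similarity. Esser and Vedel \cite{EV} found $\dim\{h\le H\}$ for lacunary series carried by a compact set with equal Hausdorff and upper box dimensions, the size of the non-zero coefficients depending only on the generation. For random covering sets driven by a general measure, J\"arvenp\"a\"a, Myllyoja and Seuret \cite{JMS} obtained a hitting criterion and optimal dimension bounds. Anttila and Myllyoja \cite{AM} solved the Dvoretzky covering problem for general measures on the line.

Our purpose is to determine $\sigma_\M^+$ with no assumption on $\mu$, and then to describe large classes of capacities for which it has a closed form.

Let us indicate where the tools come from. The lower bound in the variational formula uses a multiplicative martingale, in the tradition of Billard and Kahane \cite{Kah}, Lyons \cite{Lyo}, and the theory of limsup random fractals \cite{KPX}. The upper bound averages a measurably selected Frostman measure; measurable selection was brought into covering problems in \cite{AM}. The large intersection condition is Falconer's \cite{Fal}. Its use here is close in spirit to the mass transference principles based on energies or Hausdorff contents \cite{Per,Dav,He}.

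\section{Statement of the main results}

\subsection{The case of an arbitrary capacity}

For $\F\subset\D$, write $\pi(\F)=\sum_{J\in\F}\pi_J$. Set
\begin{align*}
\W_t(x,k)&=\{J\subset3I_k(x):\ a_J>2^{-kt}\},\\
\B_{H,\ep}(x,k)&=\{J\subset 3I_k(x):\ J\not\subset3I_{k+1}(x),\ 2^{-k(H+\ep)}\le a_J\le2^{-k(H-\ep)}\}.
\end{align*}
These cubes have generation at least $k-1$, and $\W_t(x,k)$ is empty when $t\le0$. Define the deterministic quantities
$$
P_{H,\ep}(x,k)=\min\big(1,\pi(\B_{H,\ep}(x,k))\big),\qquad A_{H,\ep}(x,m)=\prod_{J\in\bigcup_{\sqrt m\le k\le m}\W_{H-\ep}(x,k)}(1-\pi_J).
$$
The first one measures the chance that a survivor produces the exponent $H$ at scale $2^{-k}$. The second one is the probability that no survivor produces an exponent below $H-\ep$ between the scales $2^{-\sqrt m}$ and $2^{-m}$. For $k<m$, both depend on $x$ only through $I_m(x)$.

\begin{definition}
Let $H\ge0$ and $s>0$. A Borel probability measure $\nu$ on $X$ is \emph{$(H,s)$-admissible} if, for every $\ep>0$ and $\nu$-almost every $x$, there are infinitely many $k$ such that
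\begin{equation}\label{adm}
\nu(I_m(x))\le 2^{-ms}A_{H,\ep}(x,m)\,P_{H,\ep}(x,k)\qquad\text{for all }m>k.
\end{equation}
Let $V(H)$ be the supremum of the $s$ for which such a measure exists, with $\sup\emptyset=0$.
\end{definition}

Our main theorem is the following.

\begin{theorem}\label{thmA}
Let $\mu$ be any capacity on $X$, and $\eta\in(0,1)$.
\begin{enumerate}
\item For every $\ro\in(0,1/\eta]$ and every $H\ge0$, with probability 1, $\sigma_\M^+(H)=V(H)$.
\item If $\ro<1$, then with probability 1, $\sigma_\M^+(H)=V(H)$ for all $H\ge0$.
\end{enumerate}
\end{theorem}

\subsection{Explicit formulas}

In this subsection we assume that, for some $0<\beta_1\le\beta_2$,
\begin{equation}\label{R}
|I|^{\beta_2}\le\mu(I)\le|I|^{\beta_1}\quad\text{for all small enough }I\in\D.
\end{equation}
Consider
$$
\tau(q)=\liminf_{n\to\infty}\frac{-1}{n}\log_2\sum_{I\in\D_n}\mu(I)^q,\qquad\tau^*(\alpha)=\inf_{q\in\mathbb R}(q\alpha-\tau(q)).
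$$
The $L^q$-spectrum $\tau_\M$ is defined like $\tau$, with $\M(3I)$ in place of $\mu(I)$. Set $H_{\min}=\tau'(+\infty)$, $\Ht=\tau'(0^+)$ and $H_{\max}=\tau'(-\infty)$. The concave function $\tau^*$ is continuous and non-negative on $[H_{\min},H_{\max}]$, and equals $-\infty$ elsewhere. Its increasing part
$$
f(\alpha)=\inf_{q\ge0}(q\alpha-\tau(q))=\tau^*(\min(\alpha,\Ht))
$$
is strictly increasing on $[H_{\min},\Ht]$ and equals $d$ afterwards. We also set
$$
\alpha_n(x)=\frac{\log_2\mu(I_n(x))}{-n},\qquad\widetilde\alpha_n(x)=\min_{y\in3I_n(x)}\alpha_n(y),\qquad G(\alpha)=\{\liminf\alpha_n=\liminf\widetilde\alpha_n=\alpha\}.
$$
For doubling capacities, $\tau$ and $G(\alpha)$ are the $L^q$-spectrum and the level sets used in \cite{BS23}.

With $c=d(1-1/\ro)$ and $\max\emptyset=-\infty$, define
\begin{align*}
F(H)&=\max_{H_{\min}\le\alpha\le H/\ro\eta}\ \min\Big(f(\alpha),\ \frac H\alpha\,(f(\alpha)-c)\Big),\\
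D(H)&=\begin{cases}F(H)&\text{if }H\le\ro\Ht,\\ \tau^*(H/\ro)&\text{if }H\ge\ro\Ht,\end{cases}\\
L(H)&=\sup_{H/\ro\le\alpha\le H/\ro\eta}\Big(\dim G(\alpha)-d+\frac{dH}{\ro\alpha}\Big)\qquad(H>0).
\end{align*}
For a Gibbs capacity and $\ro<1$, $D$ is the function $D_{\mu,\ro,\eta}$ of Barral and Seuret. Indeed, $F$ is the expression of \cite[Section 5.2]{BS23} after optimising in the approximation rate.

\begin{theorem}\label{thmB}
Assume \eqref{R} and $\ro<1$. With probability 1:
\begin{enumerate}
\item $\tau_\M=\min(T,\eta T)$ on $\mathbb R$, where $T=\ro\tau-d(1-\ro)$.
\item For all $H>0$, $\sigma_\M(H)\le D(H)$ and $\sigma^+_\M(H)\ge L(H)$.
\end{enumerate}
\end{theorem}

Both bounds can be equalities. Let $\mathcal H^s_\infty$ denote the Hausdorff content. Call a Borel set $E$ \emph{$s$-thick} if $\inf_{Q\in\D}|Q|^{-s}\mathcal H^s_\infty(E\cap Q)>0$. Consider two forms of the multifractal formalism for $\mu$:
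\begin{enumerate}[(H1)]
\item For $\alpha>H_{\min}$ and $0<s<f(\alpha)$, the set $\{\liminf\alpha_n<\alpha\}$ is $s$-thick.
\item For $\alpha\in[\Ht,H_{\max}]$, the set $G(\alpha)$ carries a probability measure vanishing on all Borel sets of dimension less than $\tau^*(\alpha)$.
\end{enumerate}
When $\ro>1$, let $q_\ro$ be the maximum of $(f(\alpha)-c)/\alpha$, let $H_\ro$ be the largest maximiser, and set $H^*=f(H_\ro)/q_\ro$.

\begin{theorem}\label{thmC}
Assume \eqref{R}. With probability 1:
\begin{enumerate}
\item If $\ro\le1$ and {\rm(H1)}, {\rm(H2)} hold, then $\sigma_\M=D$.
\item If $\ro>1$ and {\rm(H1)} holds, then for all $H\le H^*$, $\sigma_\M(H)=F(H)$ when $F(H)\ge0$, and $\sigma_\M(H)=-\infty$ otherwise.
\item If $\ro<1$, if $\alpha_n(x)$ and $\widetilde\alpha_n(x)$ converge to a common limit at every $x$, and if $\dim G(\alpha)=\tau^*(\alpha)$ for all $\alpha$, then $\sigma_\M^+=L^+$ on $(0,\infty)$.
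\end{enumerate}
\end{theorem}

\subsection{Examples}

Code $X$ by $\Sigma=(\{0,1\}^d)^{\mathbb N}$, and let $I_w$ be the cube coded by a finite word $w$. A capacity satisfying \eqref{R} is \emph{weak Gibbs} if there is a continuous $\varphi:\Sigma\to\mathbb R$ such that $\log_2\mu(I_w)=S_n\varphi(z)+o(n)$, uniformly over the words $w$ of length $n$ and the $z\in[w]$. Here $S_n\varphi$ is the Birkhoff sum. This class contains the Gibbs capacities of \cite{BS23}, the non-doubling Bernoulli measures with full support, and measures with phase transitions \cite{FO}.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Every weak Gibbs capacity satisfies {\rm(H1)} and {\rm(H2)}.
\item There are two capacities obeying the multifractal formalism, with the same singularity spectrum and the same $\tau$, such that for all $\ro,\eta\in(0,1)$ the singularity spectra of their images under $\M_{\ro,\eta}$ almost surely differ on an interval.
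\end{enumerate}
\end{corollary}

Thus the formulas for $\sigma_\M$ and $\tau_\M$ in \cite[Theorem 2.4]{BS23} extend to all weak Gibbs capacities. On the other hand, no formula involving only the two spectra of $\mu$ can replace Theorem \ref{thmA}.

\subsection{Lacunary wavelet series, and final remarks}

The proof of Theorem \ref{thmA}(1) works for arbitrary numbers $a_J\in[0,1]$ and $\pi_J\in(0,1)$. It therefore gives the dimensions of the level sets of the wavelet leader exponent of any series $\sum_Jp_Ja_J\psi_J$. No homogeneity within a generation is required, in contrast with \cite{Jaf,AJ}.

Three points are not settled here. When $V(H)=0$, Theorem \ref{thmA} does not distinguish an empty level set from a zero-dimensional one. When $\ro\ge1$, its exceptional event may depend on $H$. Finally, the closed form in Theorem \ref{thmC}(2) covers only the first two of the three phases announced in \cite[Theorem 2.5]{BS23}.

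\subsection{Organisation of the article}

Section \ref{s3} gathers elementary properties of measures and of the survivors. Theorem \ref{thmA} is proved in Section \ref{s4}, Theorems \ref{thmB} and \ref{thmC} in Section \ref{s5}, and Corollary \ref{cor} in Section \ref{s6}.

\section{More on measures and the random sampling}\label{s3}

\subsection{Some notations and classical facts}

The letter $C$ denotes constants which may change from line to line. We use Frostman's lemma in the following form \cite[Theorem 8.8]{Mat}: a Borel set $E$ with $\mathcal H^s_\infty(E)>0$ contains the compact support of a measure $\lambda$ such that $\lambda(B(x,r))\le r^s$ for all balls and $\lambda(E)\ge C^{-1}\mathcal H^s_\infty(E)$. Conversely, if $\lambda$ is carried by $E$ and has $s$-energy $\mathcal I_s(\lambda)=\iint|x-y|^{-s}d\lambda\, d\lambda$, then $\mathcal H^s_\infty(E)\ge\lambda(E)^2/\mathcal I_s(\lambda)$.

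\begin{lemma}\label{typ}
Let $\nu$ be a probability measure on $X$. For $\nu$-almost every $x$, all large $m$ and all $0\le l\le m$,
$$
\nu(I_m(x))\ge m^{-3}2^{-d(m-l)}\nu(I_l(x)),\qquad \nu(I_m(x))\ge2^{-(d+1)m},\qquad\nu(B(x,2^{3-m}))\le m^2\nu(I_m(x)).
$$
\end{lemma}

\begin{proof}
Summing over $\D_m$ shows that the first inequality fails on a set of measure at most $m^{-3}$ for each $l$, and the third one on a set of measure at most $Cm^{-2}$. Apply the Borel--Cantelli lemma. The second inequality follows from the case $l=0$.
\end{proof}

\subsection{Distribution of the survivors}

Chernoff's inequality and a union bound give the next lemma; compare \cite[Section 3.3]{BS23}.

\begin{lemma}\label{chern}
With probability 1, for every $\ep>0$ and all large $j$, each cube of generation $k\le(1-\ep)\eta j$ contains between $\frac12\,2^{d(\eta j-k)}$ and $2\cdot2^{d(\eta j-k)}$ survivors of generation $j$.
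\end{lemma}

\begin{lemma}\label{count}
Assume \eqref{R}. Let $(\Omega_Q)_{Q\in\D}$ be events with $\PP(\Omega_Q)\le C|Q|^\kappa$. With probability 1, the following holds for all rational $q$ and all real $\beta$. The set of $x$ such that, for infinitely many $m$, $\Omega_{I_m(x)}$ occurs and $q\alpha_m(x)\le\beta$, has dimension at most $\beta-\tau(q)-\kappa$. It is empty if this number is negative.
\end{lemma}

\begin{proof}
For $\ep>0$, the sum $\sum_Q\mathbf 1_{\Omega_Q}\mu(Q)^q|Q|^{\ep-\tau(q)-\kappa}$ has finite expectation. Moreover, $q\alpha_m(x)\le\beta$ means that $\mu(I_m(x))^q\ge|I_m(x)|^\beta$.
\end{proof}

\subsection{Estimations of the local dimensions when $\ro\le1$}

Define the deterministic exponent
$$
h_\ro(x)=\liminf_{k\to\infty}\frac{-1}{k}\log_2\max\{\mu(Q^\ro):\ Q\in\D_k,\ Q\subset3I_k(x)\}.
$$
One has $\ro\liminf\widetilde\alpha_n\le h_\ro\le\ro\liminf\alpha_n$, so $h_\ro=\ro\alpha$ on $G(\alpha)$.

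\begin{lemma}\label{loc}
Let $\ro\le1$.
\begin{enumerate}
\item Let $0<u<t<h_\ro(x)$. For large $k$, every $J\in\W_u(x,k)$, of generation $j$, satisfies
$$
a_J\le2^{-\lfloor\eta j\rfloor t}\quad\text{and}\quad\lfloor\eta j\rfloor<ku/t.
$$
Consequently, if $H-\ep<h_\ro(x)$, then $A_{H,\ep}(x,m)\to1$ as $m\to\infty$.
\item Let $R\in\D_k$, $R\subset3I_k(x)$, and let $j\ge k+2$ satisfy $\lfloor\ro\eta j\rfloor\le k$. The cubes of generation $j$ in $R$ have a common weight $a$. If $|\log_2a+kH|\le\ep k/2$ and $k$ is large, then
$$
\max\big(P_{H,\ep}(x,k),P_{H,\ep}(x,k+1)\big)\ge\tfrac18\min(1,2^{d(\eta j-k)}).
$$
\item Let $\ro<1$. With probability 1, for $\ro<r<1$ and all small enough $Q\in\D$, $\M(Q)\ge\mu(Q^r)$. Moreover, $h\le h_\ro$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k'=\min(k,\lfloor\eta j\rfloor)$, which is large when $k$ is. The ancestor $Q\in\D_{k'}$ of $J$ lies in $3I_{k'}(x)$, and $J^{\ro\eta}\subset Q^\ro$. Hence $2^{-ku}<a_J\le\mu(Q^\ro)\le2^{-k't}$. So $k'<ku/t<k$, and $k'=\lfloor\eta j\rfloor$. Next,
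\begin{equation}\label{mass}
\pi(\{J\subset3I_k(x):\ g(J)\le j\})\le C2^{d(\eta j-k)}.
\end{equation}
Thus $\pi(\W_u(x,k))\le C2^{-dk(1-u/t)}$, which is summable. This gives the last assertion.

(2) The set $3I_{k+2}(x)$ has at most $3/4$ of the volume of $R$. So at least a quarter of the $2^{d(j-k)}$ cubes belong to $\B_{H,\ep}(x,k)\cup\B_{H,\ep}(x,k+1)$.

(3) Let $Q\in\D_k$ and $j=\lceil\lfloor rk\rfloor/\ro\eta\rceil$. By Lemma \ref{chern}, $Q$ contains a survivor $J\in\D_j$, and $J^{\ro\eta}=Q^r$. This proves the first claim. If $Q\subset3I_k(x)$, apply this claim to the ancestor of $Q$ of generation $k'=\lfloor\ro k/r\rfloor$. We get $\M(3I_{k'}(x))\ge\mu(Q^\ro)$. So $h\le(r/\ro)h_\ro$, and we let $r\to\ro$.
\end{proof}

For $0<\theta<1$ and $Q\in\D_k$, let $\Omega^\theta_Q$ be the event that $3Q$ contains a survivor of generation at most $\theta k/\eta$. By \eqref{mass} and Lemma \ref{loc}(1),
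\begin{equation}\label{early}
\PP(\Omega_Q^\theta)\le C|Q|^{d(1-\theta)},\qquad\text{and}\qquad h(x)<\theta h_\ro(x)\ \Longrightarrow\ \Omega^\theta_{I_k(x)}\text{ occurs for infinitely many }k.
\end{equation}
For $\theta<\eta$ and large $k$ this event is impossible, so $h\ge\eta h_\ro$.

\section{Proof of Theorem \ref{thmA}}\label{s4}

Changing finitely many $p_J$ does not change $h$. So any property of $h$ which holds on an event of positive probability holds almost surely, by Kolmogorov's zero-one law.

\subsection{Upper bound for the spectrum}

\begin{lemma}\label{aver}
Let $\mathcal Z\subset\Omega\times X$ be a Borel set whose sections satisfy $\dim\mathcal Z_\omega>s>0$ with positive probability. There is a probability measure $\nu$, carried by every Borel set containing all the sections, with the following property.

Let $\Omega_{k,Q}$, for $Q\in\D$ and $1\le k<g(Q)$, be events. Assume that for each $(\omega,x)\in\mathcal Z$ there are infinitely many $k$ such that $\omega\in\Omega_{k,I_m(x)}$ for all $m>k$. Then for $\nu$-almost every $x$ there are infinitely many $k$ such that
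$$
\nu(I_m(x))\le2^{-ms}\,\PP(\Omega_{k,I_m(x)})\qquad\text{for all }m>k.
$$
\end{lemma}

\begin{proof}
Choose $s_1>s$ such that $\dim\mathcal Z_\omega>s_1$ with positive probability. Consider the pairs $(\omega,\lambda)$, where $\lambda$ is a non-zero measure carried by $\mathcal Z_\omega$ with $\lambda(Q)\le|Q|^{s_1}$ for all $Q\in\D$. They form a Borel set, whose projection to $\Omega$ has positive probability by Frostman's lemma. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec} says that a Borel subset of a product of standard Borel spaces has a universally measurable selection over its projection. Let $\omega\mapsto\lambda_\omega$ be such a selection, extended by $0$.

Let $\mathbb Q$ be the probability measure proportional to $\PP(d\omega)\lambda_\omega(dx)$, and let $\nu$ be its marginal on $X$. Then $\mathbb Q(\mathcal Z)=1$, and for $Q\in\D_m$,
$$
\mathbb Q(\Omega_{k,Q}\times Q)\le C2^{-ms_1}\PP(\Omega_{k,Q})=:b(k,Q).
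$$
For fixed $k<m$, summing over $Q\in\D_m$ gives
$$
\mathbb Q\big(\omega\in\Omega_{k,I_m(x)}\text{ and }\nu(I_m(x))>m^3b(k,I_m(x))\big)\le\sum_{Q\in\D_m}m^{-3}\nu(Q)=m^{-3}.
$$
This is summable over the pairs $k<m$. So, $\mathbb Q$-almost surely, for large $m$ and all $k<m$, the relation $\omega\in\Omega_{k,I_m(x)}$ implies $\nu(I_m(x))\le m^3b(k,I_m(x))$. Since $Cm^32^{-ms_1}\le2^{-ms}$ for large $m$, the lemma follows.
\end{proof}

Take $\mathcal Z=\{h=H\}$ and fix $\ep>0$. For $x\in Q\in\D_m$, let $\Omega_{k,Q}$ be the event that some cube of $\B_{H,\ep}(x,k)$ survives, while no cube occurring in the product $A_{H,\ep}(x,m)$ does. Independence and a union bound give $\PP(\Omega_{k,Q})\le A_{H,\ep}(x,m)P_{H,\ep}(x,k)$.

Suppose that $h(x)=H$. Then $\W_{H-\ep}(x,k)$ contains no survivor for large $k$. Also, for infinitely many $l$, $\W_{H+\ep}(x,l)$ contains a survivor $J$. For large $l$, this $J$ belongs to $\B_{H,\ep}(x,k)$, where $k\ge l$ is the last index with $J\subset3I_k(x)$. So the hypothesis of Lemma \ref{aver} holds.

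Consequently, if $\sigma_\M(H)>s>0$ with positive probability, there is an $(H,s)$-admissible measure. This proves that $\sigma_\M^+(H)\le V(H)$ almost surely.

\subsection{Lower bound for the spectrum}

The next proposition, applied to a single point, completes the proof of Theorem \ref{thmA}(1). Its uniformity in $H$ is needed for item (2).

\begin{proposition}\label{low}
Let $\J\subset[0,\infty)$ be a compact interval, possibly reduced to a point. Assume that $\nu$ is $(H,s)$-admissible for every $H\in\J$. Then with probability 1, $\sigma_\M(H)\ge s$ for all $H\in\J$.
\end{proposition}

\begin{proof}
Note that $s\le d$ and that $\nu$ has no atom. Fix $0<s'<s$. Let $\J_n=\J\cap(\min\J+2^{-n}\mathbb Z)$. For $H\in\J$, let $H_n$ be the largest element of $\J_n$ not exceeding $H$. Then $H_n$ determines $H_1,\dots,H_{n-1}$, and $t_n=H_n-2^{-n}$ increases to $H$. Write $A_n=A_{H_n,2^{-n}}$ and $P_n=P_{H_n,2^{-n}}$.

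\smallskip\noindent
\emph{Step 1: choice of the scales.} We choose integers $l_n$ and $j_n\ge l_{n+1}$, and measurable integer-valued functions $k_n=k_n(x,H_n)$, in the order
$$
l_1,\ k_1,\ l_2,\ j_1,\ k_2,\ l_3,\ j_2,\ \dots\qquad(j_0=0,\ l_1\ge4).
$$
Set $t(k)=t_n$ for $l_n\le k<l_{n+1}$, and
$$
\F(x,m)=\bigcup_{l_1\le k\le m}\W_{t(k)}(x,k),\qquad\F(x)=\bigcup_m\F(x,m).
$$
Discarding a set of small measure at each step, and using Lusin's theorem, we obtain a compact set $K$ with $\nu(K)\ge1/2$. On $K$, each map $x\mapsto I_k(x)$ and $x\mapsto k_n(x,H_n)$ is locally constant, and the following holds for all $x\in K$, $H\in\J$ and $n\ge1$.
\begin{enumerate}[(a)]
\item The inequalities of Lemma \ref{typ} hold for $m\ge l_1$, and $\nu(I_m(x))\le2^{-ms}A_n(x,m)$ for $m\ge l_n$.
\item One has $\max(l_n,j_{n-1}+2)\le k_n\le\sqrt{l_{n+1}}$, and $\nu(I_m(x))\le2^{-ms}A_n(x,m)P_n(x,k_n)$ for $m>k_n$.
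\item The family $\B_n(x)=\{J\in\B_{H_n,2^{-n}}(x,k_n):g(J)\le j_n\}$ satisfies $\pi(\B_n(x))\ge P_n(x,k_n)/2$.
\item The product of $(1-\pi_J)^{-1}$ over the $J\in\F(x,l_{n+1}-1)$ with $g(J)>j_n$ is at most $1+\delta_n$.
\end{enumerate}
Properties (a) and (b) come from admissibility, since $\J_n$ is finite. Properties (c) and (d) hold once $j_n$ is large. Indeed, only finitely many families are involved, and the full products in (d) converge by (a). Each $l_n$ can be taken as large, and each $\delta_n>0$ as small, as we wish. They are fixed in Step 3.

The cubes of $\B_n(x)$ have generations in $(j_{n-1},j_n]$, and they do not belong to $\F(x)$. Indeed, $J\in\B_n(x)\cap\W_{t(k)}(x,k)$ would force $k\le k_n$ and $0<t(k)\le t_n$. Then $a_J>2^{-k_nt_n}$, contrary to the definition of $\B_n(x)$. So the variables
$$
Y_n(x)=\frac{\sum_{J\in\B_n(x)}p_J}{\pi(\B_n(x))}\prod_{J\in\F(x),\ j_{n-1}<g(J)\le j_n}\frac{1-p_J}{1-\pi_J}
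$$
have mean 1, and the processes $Y_1,Y_2,\dots$ are independent. Set $Z_n=Y_1\cdots Y_n$, $Z_0=1$ and $\nu_n=Z_n\,\nu|_K$. Since $j_n+1<l_{n+2}$, the measure $\nu_n$ depends on $H$ only through $H_{n+1}$.

The sets $\{x\in K:Z_n(x)>0\}$ are compact and decreasing. At a point $x$ of their intersection, no cube of $\F(x)$ survives, so $h(x)\ge H$. Each $\B_n(x)$ contains a survivor, so $h(x)\le H$. Thus
\begin{equation}\label{incl}
\bigcap_n\{x\in K:Z_n(x)>0\}\subset\{h=H\}.
\end{equation}

\smallskip\noindent
\emph{Step 2: correlations.} For $x\ne y$ in $K$, let $m=m(x,y)$ be the least integer such that $3I_m(x)\cap3I_m(y)=\emptyset$. Then $2^{-m-1}\le|x-y|\le2^{3-m}$. Expand the two sums in $Y_i(x)Y_i(y)$. The terms containing a factor $p_J(1-p_J)$ vanish, and we get
\begin{equation}\label{corr}
\EE[Y_i(x)Y_i(y)]\le\Big(1+\frac{\pi(\B_i(x)\cap\B_i(y))}{\pi(\B_i(x))\pi(\B_i(y))}\Big)\prod_{\substack{J\in\F(x)\cap\F(y)\\ j_{i-1}<g(J)\le j_i}}(1-\pi_J)^{-1}.
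\end{equation}
If $J\in\W_{t(k)}(x,k)\cap\W_{t(k')}(y,k')$, then $k''=\min(k,k')$ is less than $m$, and $J\in\W_{t(k'')}(x,k'')$. Therefore
\begin{equation}\label{common}
\F(x)\cap\F(y)\subset\F(x,m-1).
\end{equation}
In particular, $\EE[Z_N(x)Z_N(y)]\le1$ when $m<l_1$.

Now let $l_n\le m<l_{n+1}$, and set $\Gamma(x,m)=-\sum_{J\in\F(x,m)}\log_2(1-\pi_J)$. Since $t(k)$ is non-decreasing,
$$
\Gamma(x,m)\le-\log_2A_n(x,m)+\Gamma(x,\lfloor\sqrt m\rfloor).
$$
By (a), the first term is at most $(d+1)m$. Induction gives $\Gamma(x,m)\le2(d+1)m$ for all $m$. Inserting this in the last term yields
$$
2^{\Gamma(x,m)}\le2^{2(d+1)\sqrt m}/A_n(x,m).
$$

Consider next the first factor in \eqref{corr}. By (c), it is at most $3/P_i(x,k_i)$. It equals 1 if $m\le\min(k_i(x),k_i(y))$, and in particular if $i>n$. By (a) and (b), $P_i(x,k_i)\ge2^{-(d+1)(k_i+1)}$ and $\sum_{i<n}k_i\le2\sqrt{l_n}$. So the indices $i<n$ contribute at most $2^{C\sqrt m}$, where $C$ depends only on $d$.

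For $i=n$, assume by symmetry that $k_n(x)\le k_n(y)$. Use (a) if $m\le k_n(x)$, and (b) otherwise. In both cases we obtain, for all $N$,
$$
\EE[Z_N(x)Z_N(y)]\le2^{C\sqrt m-ms}\Big(\frac1{\nu(I_m(x))}+\frac1{\nu(I_m(y))}\Big).
$$

\smallskip\noindent
\emph{Step 3: energies.} The kernel $\mathcal K(x,y)=1+\|x-y\|_2^{-s'}$ is positive definite. It defines a Hilbert norm $\|\cdot\|$ on signed measures of finite energy, and $|\lambda(X)|\le\|\lambda\|$. The previous bound and the last inequality of Lemma \ref{typ} give, for $l\ge l_1$,
$$
\iint_{K^2\cap\{m(x,y)\ge l\}}\EE[Z_N(x)Z_N(y)]\,\mathcal K\,d\nu\, d\nu\le C\sum_{m\ge l}m^22^{C\sqrt m-m(s-s')}=:r(l).
$$
Here $r(l)\to0$, and the function $r$ does not depend on the choices of Step 1. In particular, $\EE\|\nu_N\|^2\le C_1:=C2^{l_1s'}+r(l_1)$. Next,
$$
\EE\|\nu_n-\nu_{n-1}\|^2=\iint_{K^2}\EE[Z_{n-1}(x)Z_{n-1}(y)]\,\big(\EE[Y_n(x)Y_n(y)]-1\big)\,\mathcal K\,d\nu\, d\nu.
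$$
If $m(x,y)<l_n$, then \eqref{corr}, \eqref{common} and (d) show that $\EE[Y_n(x)Y_n(y)]\le1+\delta_{n-1}$, with $\delta_0=0$. Hence
$$
\EE\|\nu_n-\nu_{n-1}\|^2\le C_1\delta_{n-1}+r(l_n).
$$
Choose $l_n$ and $\delta_{n-1}$ so that this is at most $64^{-n}/\#\J_{n+1}$. Then
$$
\EE\sum_{n\ge1}\sup_{H\in\J}\|\nu_n-\nu_{n-1}\|\le\sum_{n\ge1}8^{-n}=\frac17.
$$
So this series is at most $1/3$ with positive probability. On that event, for every $H\in\J$, the measures $\nu_n$ have mass at least $1/6$ and bounded energy. A weak limit point is non-zero, has finite $s'$-energy, and is carried by $\{h=H\}$ because of \eqref{incl}. Thus $\sigma_\M\ge s'$ on $\J$. Apply the zero-one law and let $s'\to s$.
\end{proof}

\subsection{All the exponents simultaneously when $\ro<1$}

For $0<u<t$, let
$$
Z(u,t)=\{x:\ h(x)\le u,\ h_\ro(x)\ge t\}.
$$
The number $\dim^+Z(u,t)$ is measurable, by the projection argument of Lemma \ref{aver}. So it is almost surely equal to a constant $W(u,t)$, which is non-decreasing in $u$ and non-increasing in $t$.

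\begin{lemma}\label{between}
With probability 1, $\sigma_\M^+(H)\ge W(u,t)$ for all $H\in(u,t)$.
\end{lemma}

\begin{proof}
Let $0<s<W(u,t)$, and let $\nu$ be given by Lemma \ref{aver} for $Z(u,t)$. It is carried by $\{h_\ro\ge t\}$. By Proposition \ref{low}, it suffices to prove that $\nu$ is $(H,s')$-admissible for all $H\in(u,t)$ and $0<s'<s$.

Fix $\ep>0$ and $u<u'<H<t'<t$. Apply Lemma \ref{aver} to the events that $\W_{u'}(x,k)$ contains a survivor. For $\nu$-almost every $x$, there are infinitely many $k$ such that
\begin{equation}\label{hit}
\nu(I_m(x))\le2^{-ms}\pi(\W_{u'}(x,k))\qquad\text{for all }m>k.
\end{equation}
Take such a large $k$. The family $\W_{u'}(x,k)$ is non-empty, and it is finite by Lemma \ref{loc}(1). Let $J$ be an element of maximal generation $j$, and set $k'=\lfloor-H^{-1}\log_2a_J\rfloor$. Since $2^{-ku'}<a_J\le2^{-\lfloor\eta j\rfloor t'}$ and $j\ge k-1$, we have
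$$
\eta(k-1)\le\eta j\le k'\le ku'/H\le j-2.
$$
Apply Lemma \ref{loc}(2) to the ancestor of $J$ in $\D_{k'}$, and then \eqref{mass}. For some $k''\in\{k',k'+1\}$,
$$
P_{H,\ep}(x,k'')\ge\tfrac18\,2^{d(\eta j-k')}\ge C^{-1}2^{d(k-k')}\pi(\W_{u'}(x,k)).
$$
We claim that $\nu(I_m(x))\le Cm^32^{-ms}P_{H,\ep}(x,k'')$ for all $m>k''$. For $m>k$, this follows from \eqref{hit}. For $k''<m\le k$, it follows from \eqref{hit} at the index $k+1$, because Lemma \ref{typ} gives
$$
\nu(I_m(x))\le(k+1)^32^{d(k+1-k')}\nu(I_{k+1}(x)),\qquad\text{and}\qquad k+1\le Cm.
$$
Finally $A_{H,\ep}(x,m)\to1$ by Lemma \ref{loc}(1). So \eqref{adm} holds with $s'$ and $k''$.
\end{proof}

Let $\Theta$ consist of $0$ and of the discontinuity points of the monotone functions $W(u,\cdot)$ and $W(\cdot,t)$, for rational $u$ and $t$. It is a deterministic countable set. Put
$$
W^*(H)=\sup\{W(u,t):\ 0<u<H<t,\ u,t\text{ rational}\}.
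$$
We work on the almost sure event where $h\le h_\ro$ and where, for all rational $u<t$, Lemma \ref{between} holds and $\dim^+Z(u,t)=W(u,t)$.

Let $H\notin\Theta$. For rational $t>H$, monotonicity and the continuity of $W(\cdot,t)$ at $H$ give
$$
\dim Z(H,t)\le\inf_{H<u<t}W(u,t)=\sup_{u<H}W(u,t)\le W^*(H).
$$
Similarly $\dim Z(u,H)\le W^*(H)$ for rational $u<H$. Since $h\le h_\ro$, these countably many sets cover the symmetric difference of $\{h=H\}$ and $\{h_\ro=H\}$. Moreover $\sigma_\M^+(H)\ge W^*(H)$ by Lemma \ref{between}. Hence
$$
\sigma_\M^+(H)=\max\big(W^*(H),\dim\{h_\ro=H\}\big)\qquad\text{for all }H\notin\Theta.
$$
The right-hand side is deterministic, so it equals $V(H)$ by item (1). Item (1) also takes care of the countably many $H\in\Theta$. This proves Theorem \ref{thmA}(2).

\section{Proofs of Theorems \ref{thmB} and \ref{thmC}}\label{s5}

We now assume \eqref{R}. By Markov's inequality, for each $\beta$ and $\ep>0$ and all large $n$,
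\begin{equation}\label{LD}
\#\{I\in\D_n:\ \mu(I)\ge|I|^\beta\}\le2^{n(f(\beta)+\ep)}.
\end{equation}

\subsection{Some properties of $F$}\label{s51}

The function $F$ is non-decreasing. Indeed, if $\alpha$ is a maximiser for $H$ and $H'>H$, then $\alpha H'/H$ is a competitor for $H'$. It is strictly better when $\alpha<\Ht$. When $\alpha\ge\Ht$ and $H<\ro\Ht$, one has $F(H)=dH/\ro\alpha<d$, and $\alpha$ itself gives a larger value at $H'$. So $F$ is strictly increasing on $[\ro\eta H_{\min},\ro\Ht]$, and $F(\ro\Ht)=d$.

If $\ro\le1$, then $c\le0$, and the choice $\alpha=H$ shows that $F(H)\ge f(H)$.

If $\ro>1$, then $q_\ro\ge d/(\ro\Ht)$, so $H^*\le\ro\Ht$. By concavity, $(f(\alpha)-c)/\alpha$ is non-decreasing up to $H_\ro$. So for $H\le H^*$, its maximum over $[H_{\min},H/\ro\eta]$ is reached at $\alpha=\min(H_\ro,H/\ro\eta)$. At this point $\frac H\alpha(f(\alpha)-c)\le f(\alpha)$. Therefore
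\begin{equation}\label{nomin}
F(H)=\max_{H_{\min}\le\alpha\le H/\ro\eta}\frac H\alpha(f(\alpha)-c)\qquad(\ro>1,\ H\le H^*).
\end{equation}

\subsection{Upper bounds for the spectrum}

\begin{proposition}\label{up}
With probability 1:
\begin{enumerate}
\item $\dim\{h\le H\}\le F(H)$, for all $H$ if $\ro\le1$, and for all $H\le H^*$ if $\ro>1$.
\item If $\ro\le1$, then $\dim\{h\ge H\}\le\tau^*(H/\ro)$ for all $H\ge\ro\Ht$.
\end{enumerate}
In both cases, a negative bound means that the set is empty.
\end{proposition}

\begin{proof}
(1) For a survivor $J$, write $I=J^{\ro\eta}$ and $n=g(I)$. For rational $0<\beta<\beta'$ and $t>0$, let $X(\beta,\beta',t)$ be the set of $x$ such that, for infinitely many $k$, $\W_t(x,k)$ contains a survivor with $|I|^{\beta'}\le\mu(I)\le|I|^\beta$.

For a given $n$, the expected number of survivors with $\mu(I)\ge|I|^{\beta'}$ is at most $C2^{n(f(\beta')-c+\ep)}$, by \eqref{LD}. Also $k>n\beta/t$, so $x$ is within distance $2^{1-n\beta/t}$ of every point of $J$. Hence, almost surely,
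$$
\dim X(\beta,\beta',t)\le\frac t\beta\,(f(\beta')-c).
$$
There is a second covering. If $n\le k$, then $x\in3I$. If $n>k$, then $x\in3I'$, where the ancestor $I'\in\D_k$ of $I$ satisfies $\mu(I')>|I'|^t$. So \eqref{LD} gives
$$
\dim X(\beta,\beta',t)\le\max(f(\beta'),f(t)).
$$

If $h(x)\le H$, there are survivors $J\subset3I_k(x)$ with $k\to\infty$ and $a_J\ge2^{-k(H+o(1))}$. Since $g(J)\ge k-1$, the limit points of $\log\mu(I)/\log|I|$ lie in $[H_{\min},H/\ro\eta]$. Cover this interval by finitely many short open intervals $(\beta,\beta')$ that meet it. For $t>H$, the corresponding sets $X(\beta,\beta',t)$ cover $\{h\le H\}$.

Let the lengths of the intervals tend to $0$ and $t\downarrow H$, and use the right continuity of $f$. For $\ro\le1$, the two estimates give the bound $\max(F(H),f(H))=F(H)$. For $\ro>1$, the first estimate and \eqref{nomin} suffice.

(2) Let $h(x)\ge H$ and $\ep>0$. By Lemma \ref{chern}, for large $k$, $I_k(x)$ contains a survivor $J$ of generation $\lceil k/((1-\ep)\eta)\rceil$. The cube $I=J^{\ro\eta}$ has generation $n=\ro k/(1-\ep)+O(1)$, and $\mu(I)\le\M(I_k(x))\le2^{-k(H-\ep)}$. For $q\le0$, there are at most $2^{n(qH/\ro-\tau(q)+O(\ep))}$ such cubes. The point $x$ lies in the ancestor of $I$ of generation $\min(n,k)\ge(1-\ep)n-O(1)$. Letting $\ep\to0$ gives $\dim\{h\ge H\}\le qH/\ro-\tau(q)$. The infimum over $q\le0$ is $\tau^*(H/\ro)$.
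\end{proof}

\subsection{Lower bound under (H1): increasing part of the spectrum}

Consider the open sets
$$
U_{t,N}=\bigcup\{\operatorname{int}R:\ R\in\D,\ g(R)\ge N,\ \M(R)>|R|^t\}.
$$

\begin{lemma}\label{thick}
Assume {\rm(H1)}. Let $t>\ro\eta H_{\min}$ and $0<s<F(t)$. With probability 1, every $U_{t,N}$ is $s$-thick.
\end{lemma}

\begin{proof}
Choose $\alpha\in(H_{\min},t/\ro\eta]$ and $s<s_1<f(\alpha)$ such that $s\alpha/t<s_1-c$. Fix $Q\in\D$. By (H1) and Frostman's lemma, $Q\cap\{\liminf\alpha_n<\alpha\}$ carries a probability measure $\nu$ with $\nu(R)\le C(|R|/|Q|)^{s_1}$ for all $R\in\D$. The constant does not depend on $Q$.

For large $n_0$, consider the maximal cubes $I\subset Q$ with $g(I)\ge n_0$ and $\mu(I)>|I|^\alpha$. They are disjoint and have full $\nu$-measure. Keep finitely many of them, of total measure at least $1/2$. For such an $I$, set
$$
n=g(I),\qquad j=\lceil n/\ro\eta\rceil,\qquad k=\lceil n\alpha/t\rceil\le j,\qquad e_I=2^{d(\eta j-n)}\ge2^{-cn}.
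$$
Then $e_I$ is the expected number of survivors of generation $j$ in $I$. For $J\in\D_j$ with $J\subset I$, let $J'$ be its ancestor in $\D_k$. If $J$ survives, then $\M(J')\ge\mu(I)>|J'|^t$. Let $\Leb_R$ denote the uniform probability measure on a cube $R$. For large $n_0$, the measure
$$
\lambda=\sum_I\frac{\nu(I)}{e_I}\sum_{J\in\D_j,\ J\subset I}p_J\,\Leb_{J'}
$$
is therefore carried by $U_{t,N}\cap Q$.

Its expectation is $\bar\lambda=\sum_I\nu(I)\Leb_{I^*}$, where $I^*$ is the ancestor of $I$ of generation $\min(n,k)$. Since $s_1<d$, for every dyadic $R\subset Q$,
$$
\bar\lambda(R)\le\sum_{R\subset R'\subset Q}\nu(R')(|R|/|R'|)^d\le C(|R|/|Q|)^{s_1}.
$$
Hence $\mathcal I_s(\bar\lambda)\le C|Q|^{-s}$. By independence, $\operatorname{Var}\lambda(X)$ and $\EE\,\mathcal I_s(\lambda)-\mathcal I_s(\bar\lambda)$ are both at most
$$
C\sum_I\nu(I)^2e_I^{-1}2^{ks}\le C|Q|^{-s_1}2^{-n_0(s_1-c-s\alpha/t)}.
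$$
This tends to $0$ as $n_0\to\infty$. So for large $n_0$, with probability at least $1/2$, $\lambda(X)\ge1/4$ and $\mathcal I_s(\lambda)\le C|Q|^{-s}$. In that case $\mathcal H^s_\infty(U_{t,N}\cap Q)\ge C^{-1}|Q|^s$.

Each such trial involves finitely many $p_J$, all of generation at least $n_0$. Along a rapidly increasing sequence of values of $n_0$, the trials are independent. So almost surely one of them succeeds. There are countably many pairs $(Q,N)$.
\end{proof}

The next lemma is a version of the usual construction for sets with large intersection \cite{Fal}.

\begin{lemma}\label{concat}
Let $U_n$ be open and $s_n$-thick, where $0<s_n<d$ and $s_n\to s$. Then $\bigcap_nU_n$ carries a probability measure vanishing on all Borel sets of dimension less than $s$.
\end{lemma}

\begin{proof}
Take a Frostman measure on $U_n\cap Q$ and average it over small dyadic cubes. This gives a probability measure $\lambda_{n,Q}$ on $Q$ whose density is a dyadic step function, whose support lies in $U_n$, and which satisfies $\lambda_{n,Q}(R)\le C_n(|R|/|Q|)^{s_n}$ for all dyadic $R\subset Q$.

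Start with $\lambda_0=\Leb_X$. Given $\lambda_{n-1}$, choose $g_n>g_{n-1}$ so large that, on each $Q\in\D_{g_n}$, $\lambda_{n-1}$ has constant density and mass at most $|Q|^{s_n}/C_n$. Set $\lambda_n=\sum_{Q\in\D_{g_n}}\lambda_{n-1}(Q)\lambda_{n,Q}$. The supports decrease, and that of $\lambda_n$ lies in $U_n$. For $g_n\le g(R)\le g_{n+1}$ and $N\ge n$, we have $\lambda_N(R)=\lambda_n(R)\le|R|^{s_n}$. So a weak limit $\lambda$ satisfies $\lambda(B(x,r))\le r^{s-o(1)}$ uniformly in $x$.
\end{proof}

Assume (H1), and work on the event where Proposition \ref{up} holds, as well as Lemma \ref{thick} for all rational $t$ and $s$. Let $F(H)\ge0$, with $H\le\ro\Ht$ if $\ro\le1$, and $H\le H^*$ if $\ro>1$. By Section \ref{s51}, there are rationals $t_n\downarrow H$ and $0<s_n<F(t_n)$ with $s_n\to F(H)$.

Lemma \ref{concat} provides a probability measure on $\bigcap_nU_{t_n,n}\subset\{h\le H\}$ which vanishes on the sets of dimension less than $F(H)$. For $H'<H$, the set $\{h\le H'\}$ is of this kind, since $F(H')<F(H)$. So the measure is carried by $\{h=H\}$, and $\sigma_\M(H)=F(H)$. This proves Theorem \ref{thmC}(2), and Theorem \ref{thmC}(1) for $H\le\ro\Ht$.

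\subsection{Lower bound under (H2): decreasing part of the spectrum}

Let $\ro\le1$, $\alpha\in[\Ht,H_{\max}]$ and $x\in G(\alpha)$. Recall that $h_\ro(x)=\ro\alpha$. If $h(x)<\ro\alpha$, then \eqref{early} applies for some rational $\theta<1$.

Suppose now that $h(x)>\ro\alpha$, and choose a rational $\theta<1$ with $\theta h(x)>\ro\alpha$. For $y\in Q\in\D_m$, let $\widetilde\Omega^\theta_Q$ be the event that for no $k\in[\theta m,m]$ does $I_k(y)$ contain a survivor of generation $\lceil k/\eta\rceil$. These conditions are independent, and each has probability at most $e^{-1}$. So $\PP(\widetilde\Omega^\theta_Q)\le C|Q|^{1-\theta}$.

If $\widetilde\Omega^\theta_{I_m(x)}$ fails, then $\M(I_k(x))\ge\mu(I_{\lfloor\ro m\rfloor+1}(x))$ for some $k\in[\theta m,m]$. Along a sequence of $m$, the right-hand side equals $2^{-m(\ro\alpha+o(1))}$. Since $\theta h(x)>\ro\alpha$, the event $\widetilde\Omega^\theta_{I_m(x)}$ must occur infinitely often.

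Apply Lemma \ref{count} to these countably many families of events, with $q\le0$ and $\beta>q\alpha$. Almost surely, for all $\alpha\in[\Ht,H_{\max}]$, the set $G(\alpha)\setminus\{h=\ro\alpha\}$ is a countable union of Borel sets of dimension less than $\tau^*(\alpha)$. So the measure given by (H2) is carried by $\{h=\ro\alpha\}$. Together with Proposition \ref{up}, this completes the proof of Theorem \ref{thmC}(1).

\subsection{The lower bound $L$}

Let $\ro<1$, $H>0$, and let $\alpha$ be such that $\theta=H/\ro\alpha\in[\eta,1]$. For $0<s<\dim G(\alpha)$, take a probability measure $\nu$ on $G(\alpha)$ with $\nu(Q)\le C|Q|^s$. Fix $\ep>0$ and $x\in G(\alpha)$. By Lemma \ref{loc}(1), $A_{H,\ep}(x,m)\to1$.

Along a sequence of $n$ with $\alpha_n(x)\to\alpha$, set $j=\lceil n/\ro\eta\rceil$ and $k=\lfloor n\alpha/H\rfloor-2$. Then $n\le k\le j-2$ for large $n$, and $\eta j\ge\theta k$. Lemma \ref{loc}(2), applied with $R=I_k(x)$, gives $P_{H,\ep}(x,k')\ge\frac182^{-d(1-\theta)k}$ for some $k'\in\{k,k+1\}$. So $\nu$ is $(H,s')$-admissible whenever $0<s'<s-d(1-\theta)$. Hence $V\ge L$. Theorem \ref{thmA}(2) and Proposition \ref{up} now give Theorem \ref{thmB}(2).

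Assume next the hypotheses of Theorem \ref{thmC}(3), and let $\alpha(x)=\lim\alpha_n(x)$. Since $\eta h_\ro\le h\le h_\ro$, the equality $h(x)=H$ forces $\alpha(x)\in[H/\ro,H/\ro\eta]$. Fix $\alpha$ in this interval and $\ep>0$. Choose rationals $q$ and $\theta>H/\ro\alpha$ such that
$$
q\alpha-\tau(q)-d(1-\theta)<L^+(H)+\ep.
$$
Put $\Omega_Q^\theta=\Omega$ if $\theta\ge1$. Suppose that $h(x)=H$ and that $\alpha(x)$ is close enough to $\alpha$. Then $\Omega^\theta_{I_k(x)}$ occurs infinitely often by \eqref{early}, and $q\alpha_k(x)\le q\alpha+\ep$ for large $k$. By Lemma \ref{count}, these points form a set of dimension at most $L^+(H)+2\ep$. Compactness of the interval gives $\sigma_\M(H)\le L^+(H)$, on an almost sure event independent of $H$. This proves Theorem \ref{thmC}(3).

\subsection{The $L^q$-spectrum}

Let $\ro<1$, and work on the event of Lemma \ref{chern}. Set
$$
S_k=\sum_{Q\in\D_k}\M(3Q)^q,\qquad S_k^{(r)}=\sum_{Q\in\D_k}\mu(Q^r)^q,\qquad R_k=\sum_{J\in\D_k,\ p_J=1}a_J^q.
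$$
Call $\liminf_k(-k^{-1}\log_2u_k)$ the rate of a sequence $(u_k)$. Grouping cubes according to their ancestors shows that $S^{(r)}$ has rate $r\tau(q)-d(1-r)$. In the same way, by Lemma \ref{chern}, $R$ has rate $\eta T(q)$. Lemma \ref{loc}(3), with $r\downarrow\ro$, gives $\tau_\M(q)\le T(q)$ for $q\ge0$, and $\tau_\M(q)\ge T(q)$ for $q<0$.

\smallskip\noindent
$\bullet$ \emph{Case $q\ge0$.} A cube $J\subset Q\in\D_k$ of generation larger than $k/\eta$ satisfies $a_J\le\mu(Q^\ro)$. Hence
$$
R_k\le S_k\le C\Big(S_k^{(\ro)}+\sum_{k-1\le j\le k/\eta}R_j\Big).
$$
The first inequality gives $\tau_\M(q)\le\eta T(q)$, and the second one gives $\tau_\M(q)\ge\min(T(q),\eta T(q))$.

\smallskip\noindent
$\bullet$ \emph{Case $q<0$.} Here $T(q)<0$, so we must prove that $\tau_\M(q)\le T(q)$. Let $r<\ro$, $n=\lfloor rk\rfloor$ and $I\in\D_n$. Among the $2^{d(k-n)}$ cubes $Q\in\D_k$ contained in $I$, a proportion tending to 1 satisfy $3Q\subset I$. For these, $\M(3Q)\le\mu(I)$ unless $3Q$ contains a survivor of generation $j$ with $k-1\le j\le rk/\ro\eta$.

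Apply Lemma \ref{chern} to $I$, or to its ancestor of generation $\lfloor(1-\ep)\eta j\rfloor$. The number of such survivors in $I$ is at most $Ck(2^{d(rk/\ro-n)}+2^{d\ep k/\eta})$. For small $\ep$, this is $o(2^{d(k-n)})$. Each survivor affects a bounded number of cubes $Q$. Thus $S_k\ge\frac12S_k^{(r)}$ for large $k$, and we let $r\uparrow\ro$. This proves Theorem \ref{thmB}(1).

\section{Proof of Corollary \ref{cor}}\label{s6}

\subsection{Weak Gibbs capacities}

For a shift-invariant probability measure $\lambda$, let $\alpha(\lambda)=-\int\varphi\,d\lambda$, and let $\operatorname{ent}(\lambda)$ be its entropy in base 2. The variational principle for the pressure \cite[Theorem 9.10]{Wal} reads $\tau(q)=\min_\lambda(q\alpha(\lambda)-\operatorname{ent}(\lambda))$. Entropy is affine and upper semi-continuous. So, by Legendre duality, for each $\alpha\in[H_{\min},H_{\max}]$ there is $\lambda$ with $\alpha(\lambda)=\alpha$ and $\operatorname{ent}(\lambda)=\tau^*(\alpha)$.

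We use a standard concatenation, as in \cite{FFW}. Build a random infinite word from independent blocks. The $i$-th block is a word of length $n_i=\lceil\log(i+1)\rceil$ drawn according to $\lambda$, followed by the two letters $(0,\dots,0)$ and $(1,\dots,1)$. Let $\nu$ be the law of the corresponding point of $X$.

The contributions of the $i$-th block to the Birkhoff sum and to the information have second moments $O(n_i^2)$. The strong law of large numbers and the uniform continuity of $\varphi$ then give, $\nu$-almost everywhere,
$$
\alpha_n(x)\to\alpha\qquad\text{and}\qquad-n^{-1}\log_2\nu(I_n(x))\to\tau^*(\alpha).
$$
The two inserted letters ensure that $3I_n(x)\subset I_{n-O(\log n)}(x)$, so $\widetilde\alpha_n(x)\to\alpha$ as well. This proves (H2).

The set of these typical points has positive $s$-dimensional content for $0<s<\tau^*(\alpha)$. Its image under the homothety from $X$ onto a dyadic cube still consists of points where $\alpha_n\to\alpha$, because prefixing a word changes the Birkhoff sums by a bounded amount. So $\{\lim\alpha_n=\alpha\}$ is $s$-thick. The continuity of $\tau^*$ gives (H1).

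\subsection{Two capacities with the same spectra}

Let $\mu_0$ be a multifractal Gibbs capacity, and let $f$, $H_{\min}<\Ht$ be associated with it. Set
$$
\mu_1=\max\big(\mu_0,(\Leb_X)^{\Ht/d}\big).
$$
Its local dimension is the minimum of $\Ht$ and that of $\mu_0$. Its function $\tau$ agrees with that of $\mu_0$ for $q\ge0$, and equals $q\Ht-d$ for $q<0$. So its singularity spectrum and its function $\tau^*$ both equal $f$ on $[H_{\min},\Ht]$, and $-\infty$ elsewhere. It inherits (H1) from $\mu_0$, and (H2) holds with the Lebesgue measure. Hence $\sigma_{\M_{\ro,\eta}(\mu_1)}=D$.

For $\alpha\in[H_{\min},\Ht]$, let $K_\alpha$ be the set of points having an expansion whose $n$-th letter is $(0,\dots,0)$ whenever the fractional part of $n\sqrt2$ exceeds $f(\alpha)/d$. These compact sets increase with $\alpha$, with $K_{\Ht}=X$ and $K_\alpha=\bigcap_{\alpha'>\alpha}K_{\alpha'}$ for $\alpha<\Ht$. By equidistribution, $K_\alpha$ has box dimension $f(\alpha)$, and its uniform measure has local dimension $f(\alpha)$. The function $\phi(x)=\min\{\alpha:x\in K_\alpha\}$ is therefore lower semi-continuous, and $\dim\{\phi=\alpha\}=f(\alpha)$. Set
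$$
\mu_2(E)=\sup\{|I|^{\inf_I\phi}:\ I\in\D,\ I\subset E\}.
$$
By lower semi-continuity, $\alpha_n(x)$, $\widetilde\alpha_n(x)$ and $\log\mu_2(B(x,r))/\log r$ all converge to $\phi(x)$, at every $x$. Counting the cubes that meet each $K_\alpha$ gives $\tau(q)=\min_{\alpha\in[H_{\min},\Ht]}(q\alpha-f(\alpha))$. So $\mu_2$ has the same two spectra as $\mu_1$. By Theorem \ref{thmC}(3), $\sigma^+_{\M_{\ro,\eta}(\mu_2)}=L^+$.

Finally, let $\ro\eta H_{\min}<H<\ro\min(H_{\min},\eta\Ht)$, so that $D(H)>0$. Let $\alpha$ realise the supremum in $L(H)$, and set $\theta=H/\ro\alpha$. Then $\theta<1$ and $f(\alpha)<d$. Comparing the two terms in $F(H)$ with $L(H)=f(\alpha)-d(1-\theta)$ gives
$$
D(H)-L(H)\ge\min\big(d(1-\theta),\ (d-f(\alpha))(1-\ro\theta)\big)>0.
$$
So the two sampled spectra differ on this interval. \qed

\begin{thebibliography}{99}

\bibitem{AM} R. Anttila and M. Myllyoja, \emph{Dvoretzky covering problem for general measures}, arXiv:2601.11470.

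\bibitem{AJ} J.-M. Aubry and S. Jaffard, \emph{Random wavelet series}, Comm. Math. Phys. 227 (2002), 483--514.

\bibitem{BS07} J. Barral and S. Seuret, \emph{Heterogeneous ubiquitous systems in $\mathbb R^d$ and Hausdorff dimension}, Bull. Braz. Math. Soc. 38 (2007), 467--515.

\bibitem{BS20} J. Barral and S. Seuret, \emph{Random sparse sampling in a Gibbs weighted tree and phase transitions}, J. Inst. Math. Jussieu 19 (2020).

\bibitem{BS23} J. Barral and S. Seuret, \emph{Sparse sampling and dilation operations on a Gibbs weighted tree, and multifractal formalism}, arXiv:2304.11250.

\bibitem{Dav} E. Daviaud, \emph{An heterogeneous ubiquity theorem, application to self-similar measures with overlaps}, arXiv:2204.01302.

\bibitem{EV} C. Esser and B. Vedel, \emph{Constructing self-similar subsets within the fractal support of lacunary wavelet series for their multifractal analysis}, arXiv:2501.17712.

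\bibitem{Fal} K. J. Falconer, \emph{Sets with large intersection properties}, J. London Math. Soc. 49 (1994), 267--280.

\bibitem{FFW} A.-H. Fan, D.-J. Feng and J. Wu, \emph{Recurrence, dimension and entropy}, J. London Math. Soc. 64 (2001), 229--244.

\bibitem{FO} D.-J. Feng and E. Olivier, \emph{Multifractal analysis of weak Gibbs measures and phase transition: application to some Bernoulli convolutions}, Ergodic Theory Dynam. Systems 23 (2003), 1751--1784.

\bibitem{He} Y. He, \emph{A unified approach to mass transference principle and large intersection property}, arXiv:2402.00513.

\bibitem{Jaf} S. Jaffard, \emph{On lacunary wavelet series}, Ann. Appl. Probab. 10 (2000), 313--329.

\bibitem{JMS} E. J\"arvenp\"a\"a, M. Myllyoja and S. Seuret, \emph{Hitting probabilities and the Ekstr\"om--Persson conjecture}, arXiv:2506.10448.

\bibitem{Kah} J.-P. Kahane, \emph{Some random series of functions}, 2nd ed., Cambridge University Press, 1985.

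\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{KPX} D. Khoshnevisan, Y. Peres and Y. Xiao, \emph{Limsup random fractals}, Electron. J. Probab. 5 (2000).

\bibitem{Lyo} R. Lyons, \emph{Random walks and percolation on trees}, Ann. Probab. 18 (1990), 931--958.

\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Per} T. Persson, \emph{A mass transference principle and sets with large intersections}, arXiv:1911.10399.

\bibitem{Wal} P. Walters, \emph{An introduction to ergodic theory}, Springer, 1982.

\end{thebibliography}

\end{document}
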